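\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{parag}[theorem]{}
\newtheorem{notations}[theorem]{Notations}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\lnd}{LND}
\DeclareMathOperator{\FML}{FML}
\DeclareMathOperator{\SL}{SL}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\Nat}{\mathbb{N}}
\newcommand{\Reals}{\mathbb{R}}
\newcommand{\Comp}{\mathbb{C}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\cS}{\mathcal{S}}
\renewcommand{\phi}{\varphi}
\renewcommand{\labelenumi}{{\rm(\alph{enumi})}}

\begin{document}

\title{The FML-invariant and chains of prime ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}
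\keywords{Locally nilpotent derivation, field Makar-Limanov invariant, polynomial ring, unirationality.}
\subjclass[2020]{Primary 14R10; Secondary 13N15, 14R20, 14M20}

\begin{abstract}
Let $B$ be an $n$-dimensional affine domain over a field $\bk$ of characteristic zero, with $\FML(B)=\bk$.
Daigle proved that $\kappa(\pp)\otimes_\bk B$ embeds in a polynomial ring in $n$ variables over the residue field $\kappa(\pp)$,
for all $\pp$ in a nonempty open subset of $\Spec B$.
We give a short, self-contained proof, which builds a chain of $n+1$ prime ideals over the generic point and then specializes it.
The proof also shows that the embedding can be obtained by composing exactly $n$ exponentials of locally nilpotent derivations.
\end{abstract}

\maketitle

\section*{Introduction}

Throughout, $\bk$ is a field of characteristic zero and $B$ is an \textit{affine $\bk$-domain},
that is, a finitely generated commutative $\bk$-algebra which is an integral domain.
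We put $K=\Frac B$ and $n=\dim B$.

Let $\lnd(B)$ be the set of \textit{locally nilpotent} derivations of $B$,
those $D$ for which every element of $B$ is killed by some power of $D$.
For $\Delta\subseteq\lnd(B)$, consider the subfield
$$
K_\Delta=\bigcap_{D\in\Delta}\Frac(\ker D)
$$
of $K$. The \textit{field Makar-Limanov invariant} of $B$, introduced by Liendo \cite{Lie}, is $\FML(B)=K_{\lnd(B)}$.

Arzhantsev, Flenner, Kaliman, Kutzschebauch and Zaidenberg \cite[Prop.~5.1]{AFKKZ} showed that,
for $\bk$ algebraically closed, $\FML(B)=\bk$ forces $B$ to be unirational over $\bk$; see also Popov \cite[Thm~4]{Pop14}.
Daigle then obtained a stronger conclusion, with no restriction on $\bk$:
\begin{quote}
\textbf{Embedding Theorem} \cite[Thm~3.8]{Dai}. \it
If $\FML(B)=\bk$ then, for all $\pp$ in a nonempty open subset of $\Spec B$,
the $\kappa(\pp)$-algebra $\kappa(\pp)\otimes_\bk B$ embeds in a polynomial ring in $n$ variables over $\kappa(\pp)$.
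\end{quote}
His theorem has a second part: whenever $K_\Delta=\bk$, there is a finite sequence $\cS$ in $\Delta$
for which the explicit homomorphism $\hat\Psi_\cS^\pp$ of \ref{maps} is injective for all $\pp$ in a nonempty open set.

The proof in \cite{Dai}, which is the only one we know, has four stages.
It treats closed points over an algebraically closed field by means of Popov's results on orbits and
rational invariants of infinite-dimensional groups \cite[Thms~1, 2 and Cor.~2]{Pop14}.
It then descends to $\bk$, and passes from closed points to all points by a constructibility theorem \cite[Thm~1.7]{Dai}.
Finally, it lowers the number of variables to $n$ by a lemma of Eakin \cite{Eak}.

The purpose of this note is to prove both parts (Thm~\ref{main}) without any of these stages.
We use nothing deeper than Noether normalization and the basic properties of dimension.
Section~\ref{sec:maps} recalls Daigle's homomorphisms $\hat\Psi_\cS^\pp$, whose kernels are prime ideals.
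Section~\ref{sec:field} contains a lemma of linear algebra which implies that, at the generic point,
a nonzero kernel can always be made smaller by adding one derivation to $\cS$.
In Section~\ref{sec:main} this yields a strictly decreasing chain of $n+1$ kernels.
The inclusions stay strict on an open subset of $\Spec B$, and in an $n$-dimensional domain such a chain has to end at zero.
As a by-product, \textit{$\cS$ can be taken of length exactly $n$}, whereas \cite{Dai} gives no bound.
We end with an example, not needed for the proof, which answers the question that closes \cite{Dai}.

The ingredients have classical origins.
Lemma~\ref{wronski} is a form of the Wronskian criterion for linear dependence over constants
(see \cite[Ch.~II, \S1]{Kol}, and \cite{Ume}, \cite{AM} for related statements), proved by the usual shortest-relation argument.
Its analogue for groups \cite[Lemma~2.4]{PV} is a step in the proof of Rosenlicht's theorem and of its extension \cite[Thm~1.13]{AFKKZ}.
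Enlarging an irreducible variety by one subgroup at a time is the method of \cite[Prop.~I.2.2]{Bor},
and is applied inside $\Spec B\times\Spec B$ in \cite[Prop.~1.5]{AFKKZ} and \cite{Pop14}.
Using one flow per dimension is familiar from Krener's work in control theory \cite{Kre}.
What we add is to carry out this process over $K$ and to specialize the whole chain, so that no theory of orbits or quotients is needed.

\medskip
Some further notation: $\subset$ denotes strict inclusion, $\Nat$ contains $0$, and $\otimes$ means $\otimes_\bk$.
A polynomial ring in $m$ variables over a field $L$ is written $L^{[m]}$, and for an $L$-algebra $A$
we write $A\subseteq L^{[m]}$ if $A$ embeds in $L^{[m]}$ as an $L$-algebra.
For $\pp\in\Spec B$, we let $\phi_\pp:B\to\kappa(\pp)=B_\pp/\pp B_\pp$ be the canonical map. Thus $\kappa(0)=K$.

\section{The homomorphisms $\hat\Psi_\cS^\pp$ and their kernels}\label{sec:maps}

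\begin{parag}\label{dim}
By Noether normalization, $B$ is finite over a subalgebra $\bk^{[n]}$.
So for every extension field $L$ of $\bk$, the ring $L\otimes B$ is finite over a subalgebra $L^{[n]}$, and $\dim(L\otimes B)=n$.
\end{parag}

\begin{notations}\label{maps}
Let $\cS=(D_1,\dots,D_N)$ be a sequence in $\lnd(B)$, where $N\ge0$ and repetitions are allowed.
Let each $D_i$ act coefficientwise on $B[X_1,\dots,X_N]$.
The automorphism $\exp(X_ND_N)\circ\cdots\circ\exp(X_1D_1)$ restricts to a ring homomorphism
$\Psi_\cS:B\to B[X_1,\dots,X_N]$, namely
$$
\Psi_\cS(b)=\sum_{(i_1,\dots,i_N)\in\Nat^N}\frac{D_N^{i_N}\cdots D_1^{i_1}(b)}{i_1!\cdots i_N!}\,X_1^{i_1}\cdots X_N^{i_N}.
$$
It sends units to units, which are constant polynomials; so the $D_i$ vanish on $\bk$ and $\Psi_\cS$ is a $\bk$-homomorphism.
For $\pp\in\Spec B$, let $\phi_\pp$ act coefficientwise on polynomials and define the $\kappa(\pp)$-homomorphism
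$$
\hat\Psi_\cS^\pp:\kappa(\pp)\otimes B\longrightarrow\kappa(\pp)[X_1,\dots,X_N],\qquad
a\otimes b\longmapsto a\,\phi_\pp\big(\Psi_\cS(b)\big).
$$
Its kernel is a prime ideal, which we denote $P_\pp(\cS)$.
\end{notations}

\begin{parag}\label{formal}
We record two formal properties.
First, an element $\sum_j a_j\otimes b_j$ lies in $P_\pp(\cS)$ if and only if
$\sum_j a_j\,\phi_\pp\big(D_N^{i_N}\cdots D_1^{i_1}(b_j)\big)=0$ for all $i_1,\dots,i_N$.
So if $D\in\lnd(B)$ and $(D,\cS)$ stands for $(D,D_1,\dots,D_N)$, then
\begin{equation}\label{prepend}
P_\pp(D,\cS)=\big\{\,f\ \big|\ (1\otimes D)^i(f)\in P_\pp(\cS)\text{ for all }i\in\Nat\,\big\}\ \subseteq\ P_\pp(\cS).
\end{equation}
Second, let $f\in B\otimes B\subseteq K\otimes B$ and put $f^\pp=(\phi_\pp\otimes1)(f)\in\kappa(\pp)\otimes B$.
Then $\hat\Psi_\cS^0(f)$ has its coefficients in $B$, and
\begin{equation}\label{specialize}
\hat\Psi_\cS^\pp(f^\pp)=\phi_\pp\big(\hat\Psi_\cS^0(f)\big).
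\end{equation}
Indeed, for $f=a\otimes b$ we have $\hat\Psi_\cS^0(f)=a\Psi_\cS(b)$, and both sides equal $\phi_\pp(a)\,\phi_\pp(\Psi_\cS(b))$.
\end{parag}

\section{The field $K_\Delta$}\label{sec:field}

A derivation of $B$ extends uniquely to $K$, and we use the same letter for the extension.
The first lemma is well known.

\begin{lemma}\label{constants}
If $D\in\lnd(B)$ and $\xi\in K$ satisfy $D(\xi)=0$, then $\xi\in\Frac(\ker D)$.
\end{lemma}

\begin{proof}
Write $a=\xi b$ with $a,b\in B$ and $b\ne0$. Then $D^i(a)=\xi D^i(b)$ for all $i$.
If $m$ is the largest integer with $D^m(b)\neq0$, then $\xi=D^m(a)/D^m(b)$ is a quotient of two elements of $\ker D$.
\end{proof}

\begin{lemma}\label{wronski}
Let $\Delta\subseteq\lnd(B)$ satisfy $K_\Delta=\bk$, and let $\mu:K\otimes B\to K$ be the multiplication map.
If an ideal $P\subseteq\ker\mu$ is stable under $1\otimes D$ for every $D\in\Delta$, then $P=0$.
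\end{lemma}

\begin{proof}
Let $W$ be the set of all finite compositions of elements of $\Delta$, the identity included.
Then $P$ is contained in the $K$-vector space
$$
J=\big\{\,f\in K\otimes B\ \big|\ \mu\big((1\otimes w)(f)\big)=0\text{ for all }w\in W\,\big\},
$$
and we show that $J=0$. Fix a $\bk$-basis $(e_j)$ of $B$.
If $\sum a_j\otimes e_j\in J$ and $D\in\Delta$, then $\sum D(a_j)\otimes e_j\in J$, because for all $w\in W$ we have
$$
\sum D(a_j)\,w(e_j)=D\Big(\sum a_j\,w(e_j)\Big)-\sum a_j\,(Dw)(e_j)=0 .
$$
Suppose that $J\ne0$. Choose a nonzero $f=\sum a_j\otimes e_j\in J$ with as few nonzero coefficients $a_j$ as possible,
and scale it so that one of them is $1$.
For each $D\in\Delta$, the element $\sum D(a_j)\otimes e_j$ of $J$ has fewer nonzero coefficients than $f$, so it is zero.
By Lemma~\ref{constants}, every $a_j$ lies in $K_\Delta=\bk$.
Thus $f=1\otimes b$ for some $b\in B$, and $b=\mu(f)=0$, a contradiction.
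\end{proof}

\section{Polynomial embeddings when $\FML(B)=\bk$}\label{sec:main}

\begin{theorem}\label{main}
Let $B$ be an affine domain of dimension $n$ over a field $\bk$ of characteristic zero, and suppose that $\FML(B)=\bk$.
\begin{enumerate}
\item There is a nonempty open subset $U$ of $\Spec B$ such that $\kappa(\pp)\otimes B\subseteq\kappa(\pp)^{[n]}$ for all $\pp\in U$.
\item For every $\Delta\subseteq\lnd(B)$ with $K_\Delta=\bk$, there are a sequence\footnote{The sequence is empty
only in the trivial case $B=\bk$. By \eqref{prepend}, adding further terms in front preserves injectivity.}
$\cS$ of $n$ elements of $\Delta$ and a nonempty open subset $U$ of $\Spec B$ such that
$$
\hat\Psi_\cS^\pp:\kappa(\pp)\otimes B\longrightarrow\kappa(\pp)[X_1,\dots,X_n]
$$
is injective for all $\pp\in U$.
\end{enumerate}
\end{theorem}

\begin{proof}
Assertion (a) follows from the case $\Delta=\lnd(B)$ of (b), so we prove (b).

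\smallskip
\textit{The chain at the generic point.}
Let $\cS_0$ be the empty sequence, so that $P_0(\cS_0)=\ker\mu$.
Suppose that $\cS_i$ has been defined and that $P_0(\cS_i)\neq0$.
As $P_0(\cS_i)\subseteq\ker\mu$ by \eqref{prepend}, Lemma~\ref{wronski} gives a $D\in\Delta$ such that $P_0(\cS_i)$ is not stable under $1\otimes D$.
Put $\cS_{i+1}=(D,\cS_i)$; then $P_0(\cS_{i+1})\subset P_0(\cS_i)$ by \eqref{prepend}.
Since these ideals are prime and $\dim(K\otimes B)=n$, the process stops after $N\le n$ steps, with
$$
P_0(\cS_0)\supset P_0(\cS_1)\supset\cdots\supset P_0(\cS_N)=0 .
$$
So $K\otimes B\subseteq K^{[N]}$. As $K\otimes B$ contains $K^{[n]}$ by \ref{dim}, comparing transcendence degrees gives $N=n$.

It also follows that $L\otimes B$ is a domain for every extension field $L$ of $\bk$.
Indeed, if $M$ is the quotient of $K\otimes L$ by a maximal ideal, then $L\otimes B$ is a subring of
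$M\otimes B=M\otimes_K(K\otimes B)\subseteq M^{[n]}$.

\smallskip
\textit{Specializing the chain.}
For $1\le i\le n$, choose $f_i\in P_0(\cS_{i-1})\setminus P_0(\cS_i)$.
After clearing denominators, we may assume that $f_i\in B\otimes B$.
Let $h_i\in B$ be a nonzero coefficient of $\hat\Psi_{\cS_i}^0(f_i)$, and consider the nonempty open set
$$
U=\{\,\pp\in\Spec B\mid h_1\cdots h_n\notin\pp\,\}.
$$
Let $\pp\in U$. By \eqref{specialize}, we have $\hat\Psi_{\cS_{i-1}}^\pp(f_i^\pp)=0$,
while $\hat\Psi_{\cS_i}^\pp(f_i^\pp)$ has the nonzero coefficient $\phi_\pp(h_i)$.
So the inclusions given by \eqref{prepend} are all strict:
$$
P_\pp(\cS_0)\supset P_\pp(\cS_1)\supset\cdots\supset P_\pp(\cS_n).
$$
These are $n+1$ prime ideals of $\kappa(\pp)\otimes B$, which is a domain of dimension $n$.
Hence $P_\pp(\cS_n)=0$, and (b) holds with $\cS=\cS_n$.
\end{proof}

As in \cite[Cor.~3.10]{Dai}, one deduces the following.
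It contains the unirationality result of \cite{AFKKZ} and \cite{Pop14}, which was not used above.

\begin{corollary}\label{cor}
If $\FML(B)=\bk$, then these conditions are equivalent:
\begin{enumerate}
\item $B\subseteq\bk^{[n]}$;
\item $B$ is unirational over $\bk$, i.e., $K$ embeds over $\bk$ in some $\bk(T_1,\dots,T_m)$;
\item $\Spec B$ has a dense set of $\bk$-rational points.
\end{enumerate}
All three hold when $\bk$ is algebraically closed.
\end{corollary}

\begin{proof}
Clearly (a) implies (b). If (b) holds then an open subset of an affine space dominates $\Spec B$, and (c) follows because $\bk$ is infinite.
If (c) holds then the set $U$ of Thm~\ref{main}(a) contains a point with $\kappa(\pp)=\bk$, which gives (a).
For $\bk$ algebraically closed, (c) holds by the Nullstellensatz.
\end{proof}

At the end of \cite{Dai}, Daigle asks whether $\FML(B)=\bk$ implies unirationality over every $\bk$, and expects that it does not.
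A twisted form of a homogeneous space confirms this, and so shows that the extension of scalars in Thm~\ref{main} cannot be omitted.
(Homogeneous spaces were used by Popov \cite{Pop13} for the analogous question about rationality.)

\begin{example}
Let $Y=\Spec B$ be the reduced $\Reals$-scheme of pairs $(u,v)$ of $2\times2$ matrices satisfying $u^2=v^2=-1$ and $uv=-vu$.
For $L=\Reals$ or $\Comp$, the $L$-points of $Y$ are the $L$-algebra homomorphisms $L\otimes_\Reals\mathbb H\to M_2(L)$,
where $\mathbb H$ is the algebra of quaternions. They are isomorphisms, since the source is simple of dimension $4$.
So $Y(\Reals)$ is empty, while by the Skolem--Noether theorem $Y(\Comp)$ is a single orbit
under conjugation by $\SL_2(\Comp)$, with stabilizer $\{\pm1\}$.
In particular, the reduced ring $\Comp\otimes_\Reals B$ is a domain of dimension $3$, and so is $B$.

The upper and lower unitriangular subgroups of $\SL_2$ are defined over $\Reals$,
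so their rings of invariants in $B$ are the kernels of two locally nilpotent derivations.
An element of $\FML(B)$ is therefore a rational function on $Y(\Comp)$ invariant under both subgroups,
and hence under the group $\SL_2(\Comp)$ which they generate.
It is thus constant, and the constant is real because the function is defined over $\Reals$.
So $\FML(B)=\Reals$. As $Y(\Reals)$ is empty, Cor.~\ref{cor} shows that $B$ is not unirational over $\Reals$.
\end{example}

\end{document}
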